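\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\L{\mathbb L}
\def\M{\mathcal M}
\def\K{\mathcal K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Gauss diagram formulas for finite type invariants of links and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveev and Polyak computed the Casson-Walker invariant of surgery on a
2-component link by counting subdiagrams of a Gauss diagram. We extend this
method to all finite type invariants. Every Vassiliev invariant of links has a
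Gauss diagram formula. An invariant of closed 3-manifolds, with values in any
abelian group, is of finite type if and only if for each linking matrix it is
given by such a formula with a uniformly bounded number of arrows. For rational
homology spheres with a given linking form, one formula serves all surgery
links with a given number of components and signature. For torsion-valued
invariants this rests on an $\ell$-adic continuity of surgery. As an application
we determine exactly which lens spaces have the same finite type invariants.
\end{abstract}

\maketitle

\section{Introduction}

A Gauss diagram formula computes an invariant of a link by counting
subdiagrams of prescribed shapes in a diagram of the link. Such formulas were
introduced by Polyak and Viro \cite{PV}, and Goussarov proved that every
Vassiliev invariant of long knots has one \cite{GPV}. Matveev and Polyak
\cite{MP} proposed to compute invariants of a 3-manifold $M_L$ in the same way,
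from a diagram of a surgery link $L$. They did so for the Casson-Walker
invariant $\lambda_w$ and links with two components. They also noted that the
analogue of Goussarov's theorem for links was unknown.

Casejuane and Meilhan \cite{CM} later derived this formula from the LMO
invariant \cite{LMO}, and treated any number of components, still in the lowest
degree. A general theory meets a difficulty described in \cite{MP}. Finite type
invariants of 3-manifolds are defined through Borromean surgery, which keeps
the homology. A crossing change between two components of $L$ alters the
homology, so the definition says nothing about the basic move of Vassiliev
theory.

We show that the method nevertheless works in all degrees and for all
coefficients. First we prove Goussarov's theorem for links
(Theorem~\ref{links}). The argument follows the one in \cite{GPV}, see also
\cite{Rou}. The new point is to contract a spanning tree in every connected
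component of a singular link, which makes the position of the base points
irrelevant.

Next we fix the linking matrix. Then an invariant of degree $d$ of closed
3-manifolds has a formula with at most $2d$ arrows, whatever the number of
components, and the existence of such a bound characterizes finite type
invariants (Theorem~\ref{fixed}). Here we use Habiro's results on string links
\cite{Hab}, in the group-theoretic form advocated by Massuyeau \cite{Mas1}.

Our main result (Theorem~\ref{main}) lets the linking matrix vary. For rational
homology spheres with a given linking form, every finite type invariant is the
restriction of a Vassiliev invariant of surgery links, which depends only on the
number of components and the signature. Over $\Q$ this follows quickly from the
LMO invariant. For torsion coefficients we use no universal invariant. We prove
instead that $\Z/\ell^N$-valued invariants depend continuously on the surgery
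link in an $\ell$-adic sense (Proposition~\ref{step2}). Congruences of a related
kind were studied for quantum invariants by Lackenby and Gilmer, see \cite{Gil}.

This continuity is strong enough to compare manifolds in all degrees at once.
We prove that $L(p,q)$ and $L(p,q')$ have the same finite type invariants if and
only if they have the same Casson-Walker invariant and $q'\equiv q^{\pm1}$
modulo every prime power dividing $p$ (Theorem~\ref{lens}). The rational
invariants of lens spaces were computed by Bar-Natan and Lawrence \cite{BL}.
Our argument is a finite type counterpart of the congruence property of modular
categories \cite{NS}, which Funar applied to torus bundles \cite{Fun}.

We do not try to make the formulas short. For manifolds with positive first
Betti number we prove only the version with a fixed linking matrix.

The questions we answer are collected in the following

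{\bf Problem.} Let $v$ be a finite type invariant of 3-manifolds and $L$ a framed
link with linking matrix $\L$. We want to
\begin{enumerate}
\item Express all Vassiliev invariants of $L$ by counting subdiagrams.
\item Do the same for $v(M_L)$, and bound the number of arrows.
\item Control $v(M_L)$ under crossing changes that alter $\L$.
\item Find out what finite type invariants know about lens spaces.
\end{enumerate}

\section{Arrow diagrams and Gauss diagrams}

All links are oriented and have numbered components. Framed links are drawn with
the blackboard framing. A link diagram is {\em based} if a point other than a
crossing is marked on each component. These points may lie anywhere. The
{\em Gauss diagram} consists of the based circles and, for each crossing, an
arrow from its upper to its lower preimage, carrying the sign of the crossing.
An {\em arrow diagram} is any collection of based circles with signed arrows,
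whether or not it comes from a link. For string links the circles are replaced
by intervals.

\begin{definition}
For arrow diagrams $A$ and $G$, let $\langle A,G\rangle$ be the number of ways to
obtain $A$ from $G$ by deleting arrows. A {\em Gauss diagram formula of order
$\le n$} with coefficients in an abelian group $\Lambda$ is a function
$G\mapsto\sum_A\langle A,G\rangle c_A$, where $c_A\in\Lambda$ and $A$ runs over
diagrams with at most $n$ arrows.
\end{definition}

\begin{example}\label{products}
The framing $a_i$ of the $i$-th component is the number of positive minus the
number of negative arrows with both ends on the $i$-th circle. Hence
$\binom{a_i}{j}$ is an integer formula of order $\le j$. The product of an integer
formula of order $\le n$ and any formula of order $\le n'$ is a formula of order
$\le n+n'$: group the pairs of subdiagrams according to their union.
\end{example}

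\section{Finite type invariants}\label{fti}

Mark $n$ places on a diagram of a framed link or string link. A mark is either a
crossing, which may be switched, or a point where a full twist may be added to
the framing. The alternating sums of the $2^n$ resulting links span a subgroup
$F_n$ of the free abelian group generated by links. An invariant has {\em order
$\le n$} if it vanishes on $F_{n+1}$. Invariants of finite order are called
{\em Vassiliev invariants}.

Our 3-manifolds are closed, connected and oriented. We write $M_L$ for the
result of surgery on a framed link $L$, or on the closure of a string link $L$.
The {\em signature} of $L$ is that of its linking matrix. An invariant $v$ has
{\em degree $\le d$} if for any $d+1$ disjoint Y-graphs in any manifold the
alternating sum of its values on the $2^{d+1}$ surgeries is zero. Such invariants
are {\em of finite type}. Two manifolds are related by Y-surgeries, also called
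Borromean surgeries, if and only if they have isomorphic homology and linking
forms \cite{Mat}. An invariant defined on one such class is extended by zero to
the others. Its values on one class generate a finitely generated group
\cite[\S4]{GGP}.

In both theories the condition says that the invariant is a polynomial of
bounded degree in the variables $x_i\in\{0,1\}$ which record the moves performed.

\begin{lemma}\label{compose}
Let $\ell$ be a prime and $\varphi$ a Vassiliev (or finite type) invariant with
values in a finite abelian $\ell$-group $W$. For any map $f\colon W\to\Z/\ell^N$
the invariant $f\circ\varphi$ is Vassiliev (or of finite type).
\end{lemma}
\begin{proof}
The augmentation ideal of $(\Z/\ell^N)[W]$ is nilpotent, so $f$ is a polynomial
map. A composite of polynomial maps is polynomial.
\end{proof}

We need the following facts about Habiro's $C_k$-moves. For $k\ge2$ these moves
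are understood to keep the framings.
\begin{enumerate}
\item[(C1)] Framed string links on $m$ strands modulo $C_k$-moves, $k\ge2$, form a
group $H$. Put $H_1=H$, and for $i\ge2$ let $H_i$ consist of the $C_i$-trivial
classes. Then $[H_i,H_j]\subset H_{i+j}$ \cite[\S5]{Hab}. The linking matrix
identifies $H/H_2$ with the group of symmetric integer matrices \cite{MN,Mei}.
\item[(C2)] For a subgroup $Q\subset H$ let $J_n(Q)$ be the ideal of $\Z Q$
spanned by the products $(h_1-1)\cdots(h_s-1)$ with $h_i\in Q\cap H_{n_i}$ and
$\sum n_i\ge n$. The image of $F_n$ in $\Z H$ lies in $J_n(H)$
\cite[Proposition 6.10]{Hab}, see also \cite[\S3]{Mas1}.
\item[(C3)] A $C_k$-move on $L$, $k\ge2$, changes $M_L$ by surgery on a connected
clasper of degree $k-1$. An invariant of degree $\le d$ vanishes on alternating
sums over disjoint connected claspers of total degree greater than $d$
\cite{Hab,GGP}.
\end{enumerate}
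Facts (C1) and (C2) are usually stated without framings, which only add a direct
factor $\Z^m$.

\section{Formulas for link invariants}

\begin{theorem}\label{links}
Every invariant $V$ of order $\le n$ of framed links, or of framed string links,
with values in an abelian group $\Lambda$ is given by a Gauss diagram formula of
order $\le n$ with coefficients in $\Lambda$. For links the formula holds for
every position of the base points.
\end{theorem}

\begin{proof}
Newton's interpolation formula in the framings gives
$V=\sum_j\binom{a_1}{j_1}\cdots\binom{a_m}{j_m}V_j$, where $V_j$ does not depend on
the framings and has order $\le n-\sum j_i$. By Example~\ref{products} we may
therefore assume that $V$ does not depend on the framings.

Extend $V$ to links with double points as usual, by taking the positive
resolution minus the negative one. In a Gauss diagram we record a double point
as a chord, together with the cyclic order of its four half-edges. We consider
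all diagrams $G$ with arrows and chords, realizable or not.

Forgetting the arrows of $G$ leaves a ribbon graph $C$ whose vertices are the
chords and the base points. For a string link we take the outside of its box as
a vertex in place of the base points. For every $C$ choose once and for all a
rooted spanning tree in each connected component. For a string link the root is
the outer vertex. Call the remaining edges {\em free}, and order them so that the
free edges of each connected component are consecutive. Together with the
orientation this orders all points on free edges.

{\sc Clearing the trees.} Suppose that $G$ is realizable. Inside the ribbon
surface of the diagram, shrink each tree towards its root, dragging along the
ends of the free edges. This is an isotopy of the singular link. A tree edge is
replaced by a bundle of parallel strands, one for each end of a free edge lying
beyond it. Each crossing is replaced by a block of crossings between two bundles.
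The resulting diagram $G^\flat$ has the same graph $C$ and no arrow ends on the
trees. The arrows of a block, with their signs and order, are determined by $C$
and the original arrow. So the same rule defines $G^\flat$ for every $G$, and
deleting an arrow of $G$ deletes exactly its block in $G^\flat$.

{\sc Descending diagrams.} Call an arrow of $G^\flat$ {\em bad} if its head
precedes its tail. We claim that a realizable diagram with no arrow ends on the
trees and no bad arrows represents a singular link $L_C$ depending only on $C$.
Indeed, the connected components of $C$ lie one above another, so the link is
their split union. For one component, a neighborhood of the tree is a disc in
$S^2$ without crossings, determined by $C$. In the complementary disc the free
edges form a descending tangle with prescribed ends, and such a tangle is unique.

{\sc Extending $V$.} Order the bad arrows of $G^\flat$ by their heads. For a bad
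arrow $c$ of sign $\varepsilon_c$, let $G_c$ be obtained from $G^\flat$ by switching
all earlier bad arrows and turning $c$ into a chord. Define $\widetilde V(G)=0$ if
$G$ has more than $n$ chords. Otherwise put, by downward induction on the number
of chords,
\begin{equation}\label{recursion}
\widetilde V(G)=V(L_C)+\sum_{c\ \mathrm{bad}}\varepsilon_c\,\widetilde V(G_c).
\end{equation}
For realizable $G$ the invariant $V$ satisfies the same recursion, as one sees by
switching the bad arrows one at a time. Hence $\widetilde V=V$ on realizable
diagrams.

Let $G$ have $k\le n$ chords. Attach a variable $x_a\in\{0,1\}$ to each arrow $a$,
and let $G(x)$ be obtained by deleting the arrows with $x_a=0$. We claim that
$\widetilde V(G(x))$ is a polynomial of degree $\le n-k$ in $x$. Apply
\eqref{recursion} to $G(x)$. The first term is constant. If $c$ lies in the block
of $a$, the term of $c$ is $x_a\varepsilon_c$ times the value of $\widetilde V$ on a
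subdiagram of $G_c$. The presence of each arrow in this subdiagram is governed by
one of the variables $x_b$. By downward induction this value has degree
$\le n-k-1$, and it is zero if $k=n$. This proves the claim.

Now let $k=0$ and write the polynomial in multilinear form. The coefficient of
the monomial corresponding to a subdiagram $A$ is
$c_A=\sum_{A'\subset A}(-1)^{|A|-|A'|}\widetilde V(A')$. It depends only on the
arrow diagram $A$ and vanishes if $A$ has more than $n$ arrows. Setting all
$x_a=1$ we get $V(G)=\sum_A\langle A,G\rangle c_A$.
\end{proof}

\section{The Formula}

Every framed link is the closure of a framed string link. We first state the
result for a fixed linking matrix.

\begin{theorem}\label{fixed}
Let $v$ be an invariant of 3-manifolds with values in an abelian group $\Lambda$.
\begin{enumerate}
\item If $v$ has degree $\le d$, then for every symmetric integer matrix $\L$ there
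is a Gauss diagram formula of order $\le 2d$, with coefficients in $\Lambda$, which
computes $v(M_T)$ on all diagrams of string links $T$ with linking matrix $\L$.
\item Conversely, if such formulas of order $\le n$ exist for all $\L$, then $v$ has
degree $\le n$.
\end{enumerate}
\end{theorem}

\begin{example}
The bound $2d$ is sharp for even $d$. Let $A_{13},A_{23}$ be standard generators of
the pure braid group, and frame the three strands of $[A_{13}^k,A_{23}^k]$ by 1.
This string link has $O(k)$ crossings, trivial proper sublinks, and triple
linking number $\pm k^2$. By Hoste's formula \cite{Hos} the Casson invariant of the
surgery is the square of this number, up to sign. A formula of order $n$ grows at
most like $k^n$. So the $j$-th power of the Casson invariant, which has degree
$2j$, needs $4j$ arrows.
\end{example}

Now let $\M$ be the class of all rational homology spheres with a given linking
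form. The values of a finite type invariant on $\M$ generate a group which embeds
in a sum of copies of $\Q$ and a finite group. So the next theorem covers all
finite type invariants on $\M$.

\begin{theorem}[Main]\label{main}
Let $v$ be a finite type invariant on $\M$ with values in $\Lambda$, where
$\Lambda=\Q$ or $\Lambda$ is a finite abelian group. For all $m$ and $\sigma$ there
is a $\Lambda$-valued Vassiliev invariant $\mu_{m,\sigma}$ of framed $m$-component
links such that
$$v(M_L)=\mu_{m,\sigma}(L)$$
whenever $M_L\in\M$ and $L$ has signature $\sigma$. Consequently, one Gauss diagram
formula computes $v(M_L)$ from every based diagram of every such link.
\end{theorem}

\begin{example}
For $m=2$ the formula of \cite{MP} reads $\lambda_w(M_L)=\sigma/4+2\mu(L)/D$, where
$\mu$ has order 3 and $D$ is the determinant of $\L$. The absolute value of $D$ is
fixed by $\M$, and its sign by $m$ and $\sigma$. So this is a case of
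Theorem~\ref{main}.
\end{example}

The proof has two steps.

Step 1. We extend $v$ from the string links with one linking matrix to a
Vassiliev invariant of all string links. This gives Theorem~\ref{fixed}. The
extension is not yet an invariant of the closure, and it need not agree with $v$
for other matrices.

Step 2. For $\Lambda=\Z/\ell^N$ we show that $v$ takes equal values on surgery links
which are $\ell$-adically close and have the same signature. We pass from one
linking matrix to the other by handle slides which are $\ell$-adically almost
trivial.

\section{Links with a fixed linking matrix}

\begin{lemma}\label{step1}
Let $v$ have degree $\le d$. For every $\L$ there is a $\Lambda$-valued invariant of
framed string links, of order $\le2d$, which equals $v(M_T)$ whenever $T$ has
linking matrix $\L$.
\end{lemma}

\begin{proof}
Take $k=d+2$ in (C1). By (C3), $v(M_T)$ depends only on the class of $T$ in $H$.
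Choose $x_1,\dots,x_r\in H$ whose images form a basis of $H/H_2$. Each element of
$H$ is uniquely of the form $hx_1^{a_1}\cdots x_r^{a_r}$ with $h\in H_2$. Let
$\pi\colon\Z H\to\Z H_2$ be the linear map sending this element to $h$. We claim that
\begin{equation}\label{pi}
\pi(J_n(H))\subset J_n(H_2).
\end{equation}

It suffices to remove one generator at a time. Let $Q$ be generated by $H_2$ and
$x_1,\dots,x_{j-1}$, let $x=x_j$, and let $Q'=Q\rtimes\langle x\rangle$. Put
$$W_n=\sum_{p+q\ge n}J_p(Q)\,(x-1)^q\,\Z[x^{\pm1}],\qquad\text{where }J_0(Q)=\Z Q.$$
This is a left ideal of $\Z Q'$. For $u\in J_p(Q)$ we have
$xux^{-1}-u\in J_{p+1}(Q)$ by (C1). The identity
$$(x-1)u=(xux^{-1}-u)x+u(x-1)$$
then gives $(x-1)W_n\subset W_{n+1}$. Also $(h-1)W_n\subset W_{n+i}$ for
$h\in Q\cap H_i$. The latter inclusion follows for all $h\in Q'\cap H_i$, since for
$i\ge2$ such an $h$ lies in $Q$, and $hx^a-1=(h-1)x^a+(x^a-1)$. Hence
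$J_n(Q')\subset W_n$. The map $hx^a\mapsto h$ takes $W_n$ into $J_n(Q)$. This proves
\eqref{pi}.

Choose $T_0\in H$ with linking matrix $\L$, and put $f(h)=v(M_{hT_0})$ for
$h\in H_2$. The ideal $J_{2d+1}(H_2)$ is spanned by products
$(h_1-1)\cdots(h_s-1)$ with $h_i\in H_{n_i}$, $n_i\ge2$ and $\sum n_i\ge2d+1$. Each
$h_i-1$ is a sum of differences of string links related by one $C_{n_i}$-move. So
the product is a combination of alternating sums over disjoint claspers of total
degree $\sum(n_i-1)\ge\frac12\sum n_i>d$. By (C3), $f$ vanishes on it. In view of
(C2) and \eqref{pi}, the invariant $T\mapsto f(\pi(TT_0^{-1}))$ is the required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Part (1) follows from Lemma~\ref{step1} and Theorem~\ref{links}.

For part (2), take $n+1$ disjoint Y-graphs in $M$. A Y-surgery is a surgery on a
link with six components, three of which form Borromean rings. Undoing the
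Borromean rings inside a small ball keeps the linking matrix and makes the
surgery trivial. Add these links to a surgery presentation of $M$, and choose a
string link diagram in which the $n+1$ balls project to disjoint discs. We obtain
$2^{n+1}$ diagrams with the same linking matrix, which present the $2^{n+1}$
surgeries and differ only in the discs. A subdiagram with at most $n$ arrows
misses one of the discs, so its contributions to the alternating sum cancel.
\end{proof}

\section{Congruent links}\label{congruent}

Fix a prime $\ell$ and integers $N,d\ge1$. In order to slide handles we bend string
links into {\em bottom tangles} \cite{Hab2}. These are $m$ framed arcs in a cube,
the two ends of each arc being neighbors on the bottom face. Bending is a
bijection compatible with closure and with the groups $F_n$. To present a link as
the closure of a bottom tangle is to join its components to a common point by a
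system of arcs.

\begin{definition}
Bottom tangles $T,T'$ are {\em congruent at level $K$}, written $T\equiv_KT'$, if
$T-T'$ is the sum of an element of $F_{2d+1}$ and a multiple of $\ell^K$.
\end{definition}

In that case their linking matrices agree modulo $\ell^K$. By Lemma~\ref{step1},
if $v$ has degree $\le d$ and values in $\Z/\ell^N$, then
\begin{equation}\label{same}
v(M_T)=v(M_{T'})\quad\text{whenever $T\equiv_NT'$ and the linking matrices are equal.}
\end{equation}
We will use a consequence of the binomial theorem:
\begin{equation}\label{binom}
\text{if $(X-1)^c=0$ on a $\Z/\ell^K$-module, then $X^{\ell^{K+c}}=1$ on it.}
\end{equation}
For a group $P$ let $P_{[K]}$ be the normal subgroup generated by the $(2d+1)$-st
term of the lower central series and by all $\ell^{K+2d+1}$-th powers.

\begin{lemma}\label{insert}
Let $P$ be a group of framed pure braids. Inserting an element of $P_{[K]}$ into
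parallel strands of a bottom tangle does not change its congruence class at level
$K$. If a link $L'$ is obtained from $L$ by such an insertion, then for every $T$
with closure $L$ there is $T'\equiv_KT$ with closure $L'$.
\end{lemma}
\begin{proof}
Let $I$ be the augmentation ideal of $\Z P$. Insertion takes $I^{2d+1}$ into
$F_{2d+1}$. By \eqref{binom}, elements of $P_{[K]}$ are equal to 1 modulo $I^{2d+1}$
and $\ell^K$. For links, first push the arcs defining $T$ off the ball where the
insertion is made.
\end{proof}

A bottom tangle can be viewed as an embedding into the cube of a standard
handlebody attached to the bottom face. So homeomorphisms of this handlebody act
on bottom tangles. Let $S_{ij}$ slide the $i$-th handle over the $j$-th one, so that
the closure undergoes a Kirby slide. Let $R_i$ turn the $i$-th handle around,
which reverses the $i$-th component. For neighboring handles we take these
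homeomorphisms to be supported near the handles involved. Each of these
operations, and each inverse, doubles or reverses one arc and attaches a fixed
tangle at the bottom. Hence it preserves the groups $F_n$.

Let $\mathcal H$ be the free group on the symbols $S_{ij},R_i$. Its action preserves
congruence and the manifold $M_T$. An element $\phi\in\mathcal H$ replaces $\L$ by
$g(\phi)\,\L\,g(\phi)^{\top}$, where $g\colon\mathcal H\to GL_m(\Z)$ is a surjective
homomorphism and $g(S_{ij})$ is an elementary matrix. Put $N_1=N+(2d+1)^2$.

\begin{lemma}\label{slides}
For a bottom tangle $T$ with $m\ge3$ arcs, the group
$$\K(T)=\{g(\phi):\phi\in\mathcal H,\ \phi T\equiv_NT\}$$
contains every matrix of $GL_m(\Z)$ that is congruent to 1 modulo $\ell^{N_1}$.
\end{lemma}
\begin{proof}
The class of a marked tangle in $F_n/F_{n+1}$ depends only on the positions of the
ends of its $n$ marks on the arcs. The slide $S_{ij}$ doubles the $j$-th arc and
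adds the copy to the $i$-th one. Modulo $F_{n+1}$ it distributes the ends lying on
the $j$-th arc between that arc and its copy. A framing mark may also produce a
crossing mark between the two. The term in which nothing lands on the copy is the
original class. All other terms have more ends on the $i$-th arc. There are at most
$2n$ ends, so $(S_{ij}-1)^{2n+1}=0$ on $F_n/F_{n+1}$.

Summing over $n\le2d$ we see that $(S_{ij}-1)^{(2d+1)^2}=0$ modulo $F_{2d+1}$. By
\eqref{binom}, the $\ell^{N_1}$-th power of $S_{ij}$ and all its conjugates fix every
congruence class at level $N$. It remains to apply Mennicke's theorem \cite{Men}:
for $m\ge3$ the normal closure in $SL_m(\Z)$ of the $n$-th power of an elementary
matrix is the principal congruence subgroup of level $n$.
\end{proof}

The next two lemmas concern isometries of linking matrices over the ring
$\Z_\ell$ of $\ell$-adic integers. Recall that the {\em spinor norm} is the
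homomorphism from the orthogonal group to $\Q_\ell^*/(\Q_\ell^*)^2$ which sends the
reflection in a vector to the square of that vector. Let $u$ be a quadratic
non-residue modulo $\ell$ if $\ell$ is odd, and $u=5$ if $\ell=2$. Then
$\Q_\ell^*/(\Q_\ell^*)^2$ is generated by $-1$, $\ell$ and $u$.

\begin{lemma}\label{J}
There are a bottom tangle $J$ with linking matrix $\diag(1,-1)$ and an operation
$\phi$ with $\phi J\equiv_NJ$, such that $g(\phi)$ is congruent modulo $\ell^{N_1}$ to
an isometry $r$ of this matrix over $\Z_\ell$ with spinor norm $u$.
\end{lemma}
\begin{proof}
The matrix
$$c=\begin{pmatrix}(u+1)/2u&(u-1)/2\\(u-1)/2u&(u+1)/2\end{pmatrix}\in SL_2(\Z_\ell)$$
satisfies $c\,\diag(u,-1/u)\,c^{\top}=\diag(1,-1)$. Choose an integer $u^*$ and an
operation $\psi$ with $uu^*\equiv1$ and $g(\psi)\equiv c$ modulo $\ell^{N_1}$. Let $U$
be the trivial tangle with framings $u,-u^*$. The linking matrix of $\psi U$ is
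congruent to $\diag(1,-1)$ modulo $\ell^{N_1}$. By inserting $\ell^{N_1}$-th powers of
clasps and of framing twists we get $J\equiv_N\psi U$ with exactly this linking
matrix. Since $R_1U=U$, we may take $\phi=\psi R_1\psi^{-1}$ and
$r=c\,\diag(-1,1)\,c^{-1}$, which is the reflection in a vector of square $u$.
\end{proof}

\begin{lemma}\label{approx}
Let $\L$ be a nondegenerate symmetric integer matrix with $\diag(1,1,-1)$ as a
block summand. Every $o\in SO(\L,\Z_\ell)$ with spinor norm $\pm1$ or $\pm\ell$ is an
$\ell$-adic limit of elements of $SO(\L,\Z)$.
\end{lemma}
\begin{proof}
Let $t\in\{\pm1,\pm\ell\}$ be the spinor norm of $o$. The summand $\diag(1,1,-1)$
splits off a hyperbolic plane over $\Z$. The isometry $o_t=\diag(t,1/t)$ of this
plane has spinor norm $t$ and is integral at all primes other than $\ell$. The form
is indefinite of rank at least 3. So by the strong approximation theorem
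\cite[104:4]{OM}, the element $o_t^{-1}o$, which has spinor norm 1, is a limit of
elements $o'\in SO(\L,\Q)$ integral at all other primes. The products $o_to'$ tend to
$o$, and are eventually integral at $\ell$ as well.
\end{proof}

We can now carry out Step 2. Let $\ell^e$ be the exact power of $\ell$ dividing the
order of $H_1$ for the class $\M$. From now on
$$K=N+(2d+1)^2+e+1.$$
Note that $K$ does not depend on the number of components.

\begin{proposition}\label{step2}
Let $v\colon\M\to\Z/\ell^N$ have degree $\le d$. Suppose that $T_1\equiv_KT_2$, that
both tangles present manifolds of $\M$, and that they have the same signature. Then
$v(M_{T_1})=v(M_{T_2})$.
\end{proposition}

\begin{proof}
First we place a copy of $J$ next to each tangle. This adds the integer homology
sphere $\Sigma=M_J$ as a connected summand. Since $\Sigma$ is obtained from $S^3$ by
Y-surgeries, $v$ vanishes on $M\#(S^3-\Sigma)^{\#(d+1)}$. Therefore the invariant
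$$v'(M)=\sum_{j=0}^dv\big(M\#(S^3-\Sigma)^{\#j}\big)$$
satisfies $v'(M\#\Sigma)=v(M)$. It has degree $\le d$, and we replace $v$ by it.

Next, matrices that present isomorphic linking forms become congruent over $\Z$
after adding diagonal blocks with entries $\pm1$ \cite{KP,Dur}. Our two matrices
have equal size and signature, so the blocks may be taken equal. We add the
corresponding unknots to both tangles, together with three more framed by $1,1,-1$.
We keep the notation $T_1,T_2$. Their linking matrices now satisfy
$\L_1\equiv\L_2\pmod{\ell^K}$ and $g_1\L_1g_1^{\top}=\L_2$ for some $g_1\in GL_m(\Z)$.

Let $\widehat\K\subset GL_m(\Z_\ell)$ be the open subgroup of matrices congruent
modulo $\ell^{N_1}$ to an element of $\K(T_1)$. By Lemma~\ref{slides},
$\widehat\K\cap GL_m(\Z)=\K(T_1)$. By Lemma~\ref{J}, $\widehat\K$ contains an isometry
$r$ of $\L_1$ with spinor norm $u$.

The matrix $\ell^e\L_1^{-1}$ is integral over $\Z_\ell$, so $X=\L_2\L_1^{-1}$ is
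congruent to 1 modulo $\ell^{N_1+1}$. The binomial series gives a square root $h$ of
$X$ with $h\equiv1\pmod{\ell^{N_1}}$. Thus $h\in\widehat\K$. From
$X\L_1=\L_1X^{\top}$ we get $h\L_1=\L_1h^{\top}$, and so $h\L_1h^{\top}=\L_2$. Hence
$o=h^{-1}g_1$ is an isometry of $\L_1$ over $\Z_\ell$.

Multiplying $o$ on the left by $r$, if necessary, we make its spinor norm $\pm1$ or
$\pm\ell$. Multiplying on the right by the reflection in a basis vector of square 1,
if necessary, we make its determinant 1. Lemma~\ref{approx} now shows that
$o=k\,o_1$ with $k\in\widehat\K$ and $o_1\in O(\L_1,\Z)$. The matrix
$$g_0=g_1o_1^{-1}=hk$$
lies in $\widehat\K\cap GL_m(\Z)=\K(T_1)$ and carries $\L_1$ to $\L_2$. So there is an
operation $\phi$ such that $\phi T_1\equiv_NT_1\equiv_NT_2$ and $\phi T_1$ has linking
matrix $\L_2$. By \eqref{same} we have
$v(M_{T_1})=v(M_{\phi T_1})=v(M_{T_2})$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
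By Theorem~\ref{links} it is enough to construct $\mu_{m,\sigma}$.

{\sc Case 1}: $\Lambda$ is finite. We may assume that $\Lambda=\Z/\ell^N$. Call a
matrix {\em admissible} if it has signature $\sigma$ and presents the linking form
of $\M$. Put $K'=K+2d+1$. If the linking matrix of $L$ is not congruent modulo
$\ell^{K'}$ to an admissible one, set $\mu_{m,\sigma}(L)=0$. Otherwise insert into $L$
suitable $\ell^{K'}$-th powers of clasps and framing twists, so as to get a link
$L'$ with an admissible matrix. Set $\mu_{m,\sigma}(L)=v(M_{L'})$.

Let $T$ be any bottom tangle with closure $L$. By Lemma~\ref{insert}, $L'$ is the
closure of some $T'\equiv_KT$. By Proposition~\ref{step2}, $v(M_{L'})$ does not
depend on the choice of $L'$ and is determined by the congruence class of $T$.
Thus $\mu_{m,\sigma}$ is a well-defined link invariant, and it equals $v(M_L)$ when
the matrix of $L$ is admissible. It is a function of the class of $T$ modulo
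$F_{2d+1}$ and $\ell^{K'}$. This class is a Vassiliev invariant with values in a
finite $\ell$-group. Every marked link is the closure of a marked tangle, so
$\mu_{m,\sigma}$ is a Vassiliev invariant by Lemma~\ref{compose}.

{\sc Case 2}: $\Lambda=\Q$. Every rational finite type invariant on $\M$ is a linear
combination of coefficients of the LMO invariant \cite{GGP,BGRT,Mas3}. By its
definition \cite{LMO}, the part of degree $n$ of the LMO invariant of $M_L$ is the
part of degree $n$ of
$$\iota_n(\check Z(L))\;\iota_n(\check Z(U_+))^{-\sigma_+}\,\iota_n(\check Z(U_-))^{-\sigma_-}.$$
Here $\check Z$ is a normalization of the Kontsevich integral, $U_\pm$ is the unknot
with framing $\pm1$, and $\sigma_\pm=(m\pm\sigma)/2$. The linear map $\iota_n$ lowers
the degree by $nm$. For fixed $m$ and $\sigma$ the part of degree $n$ of this
expression is therefore an invariant of $L$ of order $\le n(m+1)$.
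\end{proof}

\begin{remark}
In Case 2 the formula for a coefficient of the LMO invariant does not depend on
$\M$. For $n=1$ and $m=2$ it has three arrows, as in \cite{MP}.
\end{remark}

\section{Model links $L(W)$}

To apply Proposition~\ref{step2} to lens spaces we need suitable surgery links.
Write $S^3=V_1\cup(T^2\times[0,1])\cup V_2$. Choose a basis $\alpha,\beta$ of
$H_1(T^2)$ such that $\alpha$ bounds in the solid torus $V_1$ and $\beta$ bounds in
$V_2$. For a primitive vector $w=(x,y)=x\alpha+y\beta$ let $K_w$ be the
corresponding torus knot. We choose orientations so that the torus induces on it
the framing $xy$. Put $t_w(\xi)=\xi+\det(w,\xi)\,w$, and
$$a=t_\alpha=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=t_\beta=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

Let $W=t_{w_m}^{e_m}\cdots t_{w_1}^{e_1}$ be a word with $e_i=\pm1$. The link $L(W)$
consists of the knots $K_{w_1},\dots,K_{w_m}$, placed on successive tori from $V_1$
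to $V_2$, with framings $x_iy_i-e_i$. Surgery on the $i$-th knot inserts the Dehn
twist $t_{w_i}^{e_i}$. So if $W$ has the value
$$X=\begin{pmatrix}p&r\\q&z\end{pmatrix}\in SL_2(\Z),$$
then surgery on $L(W)$ gives the lens space $L(p,q)$. We take this as our
convention for orienting lens spaces.

Let $s(q,p)$ be the Dedekind sum, extended so that it is odd in each argument. Put
$$\Psi(X)=\frac{q-r}{p}-12s(q,p)\ \text{ if }p\ne0,\qquad
\Psi(X)=\frac zr\ \text{ if }p=0.$$
The next lemma is a version of a classical formula, compare \cite{KM}.

\begin{lemma}\label{signature}
The signature $\sigma$ of $L(W)$ satisfies $3\sigma+2\sum e_i=\Psi(X)$.
\end{lemma}
\begin{proof}
Replacing $t_w^{\pm1}t_{w'}^{e}$ by $t_{w''}^{e}t_w^{\pm1}$, where
$w''=t_w^{\pm1}(w')$, is a sequence of handle slides. Inserting a pair
$t_w^{\pm1}t_w^{\mp1}$ adds, up to slides, a knot with a 0-framed meridian. These
moves change neither side. So we may assume that $W$ is a word in $a^{\pm1}$ and
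$b^{\pm1}$. The formula holds for the empty word, and it suffices to compare the
changes of both sides when $W$ is replaced by $bW$ or $aW$.

The letter $b$ adds a split unknot with framing $-1$. Both sides decrease by 1.

For the letter $a$ we note that the linking matrix of $L(W)$ has determinant
$p\prod(-e_i)$. Indeed, allow the $e_i$ to be any integers, using the surgery
coefficients $x_iy_i-1/e_i$. Then $p$ and the determinant multiplied by
$\prod(-e_i)$ are polynomials in the $e_i$. Both equal 1 at the origin, and both give
the order of $H_1$ up to sign, so they coincide. The letter $a$ changes $p$ to $p+q$,
and these numbers are not both zero. Hence it changes the signature by
$-\sgn(p(p+q))$, and the left side by $2-3\sgn(p(p+q))$.

If $p$, $q$ and $p+q$ are nonzero, the reciprocity law
$$12s(q,p)+12s(p,q)=\frac{p^2+q^2+1}{pq}-3\sgn(pq)$$
gives
\begin{align*}
\Psi(aX)-\Psi(X)&=-\frac{q^2+1}{p(p+q)}+12s(q,p)-12s(q,p+q)\\
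&=-1-3\sgn(pq)+3\sgn((p+q)q)=2-3\sgn(p(p+q)).
\end{align*}
Direct substitution shows that the difference is $-1$ if $q=0$, and 2 if $p=0$ or
$p+q=0$, as required.
\end{proof}

Let $\nu=\ell^{K+2d+1}$, and let $\Gamma(n)\subset SL_2(\Z)$ be the principal
congruence subgroup of level $n$.

\begin{lemma}\label{torus}
Let $w=(x,y)$ be primitive with $x\equiv y\equiv1\pmod\nu$. If $W'$ is obtained from
$W$ by replacing a letter $t_w^{e}$ by $t_{(1,1)}^{e}$, then $L(W)$ and $L(W')$ are
related by isotopies and by insertions as in Lemma~\ref{insert}.
\end{lemma}
\begin{proof}
View a thin layer around the torus containing $K_w$ as the product of an annulus and
a circle in the direction $\beta$. Let $B$ be the group of framed braids on $n=|y|$
strands in the annulus, and $P$ its pure subgroup. Let $\rho\in B$ be the rotation by
$2\pi/n$. Then $\rho^n$ is central. The knot $K_{(x,y)}$, with the framing induced by
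the torus, is the closure of $\rho^{\varepsilon x}$, where $\varepsilon=\sgn y$.
Inserting an element of $P_{[K]}$ into this braid is an insertion as in
Lemma~\ref{insert}: the hole of the annulus is filled with the strands of the
components lying closer to $V_1$. Conjugation in $B$ is an isotopy. So to pass from
$(x,y)$ to $(1,y)$ it is enough to show that $\rho^x$ and $\rho$ are conjugate in
$B/P_{[K]}$.

This group is an extension of the symmetric group by the finite $\ell$-group
$P/P_{[K]}$. In it $\rho^{n\nu}=1$, and $n$ is prime to $\ell$. So $\rho=\rho_1\rho_2$,
where $\rho_1$ has order $n$ and $\rho_2$ is a power of the central element $\rho^n$.
Since $x\equiv1\pmod\nu$ we have $\rho^x=\rho_1^x\rho_2$. Both $\rho_1$ and $\rho_1^x$
have order $n$ and map to $n$-cycles. After a conjugation they map to the same
cycle. Then they generate two complements to $P/P_{[K]}$ in one group. By the
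Schur-Zassenhaus theorem these complements are conjugate by an element of
$P/P_{[K]}$, and this element takes one generator to the other.

To pass from $(1,y)$ to $(1,1)$, exchange the roles of $\alpha$ and $\beta$ and apply
the same argument with $n=1$.
\end{proof}

\begin{lemma}\label{commutators}
Every $\gamma\in\Gamma(\ell\nu)$ lying in the commutator subgroup of $SL_2(\Z)$ is a
product of conjugates of elements $(t_wt_{(1,1)}^{-1})^{\pm1}$ with
$w\equiv(1,1)\pmod\nu$.
\end{lemma}
\begin{proof}
Write $G=SL_2(\Z)$ and $t=t_{(1,1)}$. For $\delta\in\Gamma(\nu)$ the commutator
$\delta t\delta^{-1}t^{-1}$ has the required form. The conjugates of $t$ generate $G$,
so these commutators normally generate $[\Gamma(\nu),G]$. We must show that
$\gamma\in[\Gamma(\nu),G]$.

Since $H_2(G)=0$, the five-term exact sequence identifies
$$E=(\Gamma(\nu)\cap[G,G])/[\Gamma(\nu),G]$$
with $H_2(SL_2(\Z/\nu))$. By a theorem of Beyl \cite{Bey} this group is trivial for odd
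$\nu$ and has order 2 when $4$ divides $\nu$. It remains to treat $\ell=2$. The map
$1+\nu Y\mapsto Y_{11}+Y_{12}+Y_{21}\bmod2$ is a homomorphism on $\Gamma(\nu)$. It is
invariant under conjugation by $G$, since it takes the value 1 on the three
conjugates of $a-1$ modulo 2, which span the traceless matrices. It is nonzero on
$a^{3\nu}$, which lies in $[G,G]$ because $G/[G,G]=\Z/12$. So it is injective on $E$.
It vanishes on $\gamma\in\Gamma(2\nu)$.
\end{proof}

\section{Finite type invariants of lens spaces}

The order $p$ of the first homology group is an invariant of degree 0, so we compare
lens spaces with the same $p$. Recall that $\lambda_w(L(p,q))$ is equal to $s(q,p)$,
up to a sign which depends only on conventions \cite{Wal}.

\begin{theorem}\label{lens}
The lens spaces $L(p,q)$ and $L(p,q')$ have the same finite type invariants, in all
degrees and with values in all abelian groups, if and only if
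\begin{enumerate}
\item their Casson-Walker invariants are equal, and
\item modulo every prime power dividing $p$, either $q'\equiv q$ or $qq'\equiv1$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\sc Sufficiency.} By (2), $q'/q$ is a square modulo $p$. So the linking forms are
isomorphic, and both manifolds lie in one class $\M$. The values of a finite type
invariant on $\M$ generate a finitely generated group, whose elements are separated
by homomorphisms to the groups $\Z/\ell^N$. It is therefore enough to consider
$v\colon\M\to\Z/\ell^N$ of degree $\le d$.

Choose matrices
$$X=\begin{pmatrix}p&r\\q&z\end{pmatrix},\qquad
X'=\begin{pmatrix}p&r'\\q'&z'\end{pmatrix}$$
in $SL_2(\Z)$. By Lemma~\ref{signature}, $\Psi$ takes integer values. So (1) gives
$q'-r'\equiv q-r\pmod p$. Multiplying $X'$ on the right by a power of $a$ we arrange
that $q'-r'=q-r$. Then $\Psi(X')=\Psi(X)$.

We have two further ways to change these matrices. We may replace $X'$ by
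$X'_j=b^{-j}X'a^j$, which adds $jp$ to both $q'$ and $r'$. We may also replace $X$ by
$$X^*=\begin{pmatrix}p&-q\\-r&z\end{pmatrix}.$$
Here $-r$ is inverse to $q$ modulo $p$, and $*$ is the anti-automorphism exchanging
$a$ and $b$. Neither change affects the oriented manifold, the difference $q-r$, the
value of $\Psi$, or the image in the abelianization $\Z/12$.

We claim that for every prime power $n$ some $X'_j$ is congruent modulo $n$ to $X$ or
to $X^*$. Let $n_0$ be the largest power of the same prime dividing $p$. By (2),
after replacing $X$ by $X^*$ if necessary, we have $q'\equiv q\pmod{n_0}$. Choose $j$
with $q'+jp\equiv q\pmod{nn_0}$. Then also $r'+jp\equiv r\pmod{nn_0}$. The relation
$pz=1+qr$ shows that the last entries agree modulo $n$. This proves the claim.

The map $SL_2(\Z)\to\Z/12$ is the product of two characters, which factor through
$SL_2(\Z/4)$ and $SL_2(\Z/3)$. The claim for $n=4$ and $n=3$ shows that $X$ and $X'$
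have the same image in $\Z/12$. By the claim for $n=\ell\nu$ we may now assume that
$\gamma=X'X^{-1}$ lies in $\Gamma(\ell\nu)$ and in the commutator subgroup.

Write $\gamma$ as in Lemma~\ref{commutators} and append a word for $X$. This gives a
word $W'$ with value $X'$. Let $W$ be obtained from $W'$ by replacing each of the
letters $t_w$ provided by that lemma by $t_{(1,1)}$. The value of $W$ is $X$. The two
words have the same exponents and $\Psi(X)=\Psi(X')$. So $L(W)$ and $L(W')$ have the
same signature by Lemma~\ref{signature}. By Lemmas~\ref{torus} and~\ref{insert} they
are closures of tangles congruent at level $K$. Proposition~\ref{step2} gives
$v(L(p,q))=v(L(p,q'))$.

{\sc Necessity.} Condition (1) holds because $\lambda_w$ has degree 2. Let $n>1$ be
the exact power of a prime $\ell$ dividing $p$, and let $\zeta$ be a primitive $n$-th
root of unity. A {\em marking} of a manifold $M\in\M$ is an Euler structure together
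with an isomorphism $\Z/p\to H_1(M)$. There are finitely many markings, and a
Y-surgery induces a canonical bijection between them. Massuyeau
\cite[Theorem 1]{Mas2} proved that, for finite cyclic $H_1$, the Reidemeister-Turaev
torsion modulo any power of the augmentation ideal is a finite type invariant of
marked manifolds.

Evaluate the torsion at all nontrivial characters $\chi$ of order dividing $n$, and
reduce modulo $\ell^N\Z[\zeta]$. These characters send a power of the augmentation
ideal into $\ell^N\Z[\zeta]$, and the denominators of the values divide a fixed power
of $\ell$ \cite{Tur}. We obtain a finite type invariant $\varphi_N$ of marked
manifolds with values in a finite $\ell$-group. By Lemma~\ref{compose}, the number of
markings on which $\varphi_N$ takes a given value, counted modulo any power of
$\ell$, is a finite type invariant of $M$. So our two lens spaces have the same set
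of values of $\varphi_N$ for every $N$. Hence they have the same set of torsions at
these characters.

Up to a universal sign, the torsion of $L(p,q)$ at $\chi$ is
$$\frac{\chi(t)^j}{(\chi(t)-1)(\chi(t)^q-1)},$$
where $t$ is a generator of $H_1$ and $j$ depends on the Euler structure. These are
also the torsions of $L(n,q)$. By Franz's lemma the refined torsion classifies
oriented lens spaces, see \cite{Tur}. Thus $q'\equiv q^{\pm1}\pmod n$.
\end{proof}

\begin{example}
If $p$ is a prime power, finite type invariants classify the oriented lens spaces
$L(p,q)$. If $p$ is a product of $k$ distinct primes congruent to 1 modulo 4, then all
$2^k$ solutions of $q^2\equiv-1\pmod p$ satisfy (2) pairwise and have $s(q,p)=0$. They
give $2^{k-1}$ different lens spaces with the same finite type invariants. For $p=65$
these are $L(65,8)$ and $L(65,18)$, whose $SU(2)$ quantum invariants were shown to be
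equal by Jeffrey \cite{Jef}.
\end{example}

\end{document}
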